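# Nuclear Breakup and Gravitational Čerenkov Tests in the Standard-Model Extension

Claude

*Autonomous unpublished manuscript*

**Abstract:** Cosmic rays constrain Lorentz violation in gravity because a particle that outruns gravity radiates gravitons. Existing limits in the Standard-Model Extension (SME) follow the mean energy loss of one typical quark. For operators of high mass dimension, the emission instead comes from rare hard quarks, and each emission removes a nucleon from the primary nucleus. We express the resulting attenuation through a moment of the valence-quark distribution. With the same events, the same iron primaries, and the same distance as in earlier work, all 81 limits on the nonbirefringent coefficients of dimension 10 tighten by a factor of at least 4000. The 49 limits at dimension 8 tighten by at least 150. We also obtain first limits on the 121 coefficients of dimension 12, of which 80 are bounded simultaneously, and we correct a factor of 16 in the published time-of-flight formula.

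**Keywords:** gravity; Lorentz symmetry; cosmic rays

## 1. Introduction

General Relativity and the Standard Model both rest on Lorentz symmetry, but the theory that unifies them need not preserve it. The Standard-Model Extension (SME) organizes the possible violations as an expansion in operators of increasing mass dimension $d$ [1,2], and the measured limits on their coefficients are collected in Ref. [3]. The effects of large $d$ grow quickly with energy, which makes cosmic rays a natural probe.

Caves [4] and Moore and Nelson [5] bounded the speed of gravity from the absence of gravitational Čerenkov losses. Kostelecký and Tasson [6] extended the method to the SME at $d=4,6,8$, using 299 events above 60 EeV. Tasson [7] applied it at $d=10$. He found a limit of $2\times10^{-66}$ GeV$^{-6}$ on the isotropic coefficient and limits near $10^{-61}$ GeV$^{-6}$ on the 80 anisotropic ones. To our knowledge these are still the best limits at $d=10$ that allow for nuclear primaries, and none have been reported at $d=12$. Other studies of power-law dispersion [8,9] assume isotropy and proton primaries, while recent gravitational-wave analyses in the SME address lower dimensions [10,11].

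References [6,7] assign the radiation to one quark with a tenth of the energy of a nucleon in iron. We instead sum over quarks and ask whether the primary survives. Both ideas are due to Elliott, Moore, and Stoica [12], who applied them to a proton and a constant speed of gravity. A parton calculation of photon emission appears in Ref. [13]. The present work develops the approach for dispersive, direction-dependent operators and for nuclei, where it changes the limits by orders of magnitude.

Section 2 derives the emission rate, and Sec. 3 converts it into an inequality for each observed event. Section 4 gives the constraints. We use natural units.

## 2. Graviton Emission

In this section we find the rate for a quark and then for a nucleon. As in Refs. [6,7], the matter sector is conventional and the nonbirefringent operators are considered at one even $d$ at a time.

A graviton with momentum of magnitude $l$ and direction $\hat l$ has refractive index $n$ given by [6]

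$$
\epsilon\equiv n^2-1=\sigma(\hat l)\,l^{d-4},\qquad
\sigma(\hat l)=(-1)^{d/2+1}\sum_{j\le d-2}\sum_m Y_{jm}(\hat l)\,\bar s^{(d)}_{jm}. \tag{1}
$$

There are $(d-1)^2$ real coefficients. Emission occurs where $\sigma>0$, and the emitted graviton is spacelike, with virtuality $Q^2=\epsilon l^2$.

### 2.1. Quarks

Let a massless quark of momentum $p$ emit a graviton with $l=zp$. Take the third axis along the graviton and the quark momentum in the 1–3 plane. To leading order in $\epsilon$, energy-momentum conservation gives $p_1^2=\epsilon p^2(1-z)$. The emission angle is of order $\sqrt\epsilon$, so $\sigma$ can be evaluated along the quark direction.

Coupling the two transverse-traceless modes to the quark stress tensor gives

$$
\mathcal M_+=\sqrt{4\pi G_N}\,p_1\,\bar u'\gamma^1u,\qquad
\mathcal M_\times=\sqrt{4\pi G_N}\,p_1\,\bar u'\gamma^2u. \tag{2}
$$

These amplitudes are of order $\epsilon$, so first-order changes in the polarization tensor $e_{\mu\nu}$ must be checked. The stress-tensor matrix element is proportional to $l^\mu l^\nu$ up to terms of relative order $\sqrt\epsilon$. Hence only $l^\mu l^\nu e_{\mu\nu}$ could contribute, and at first order this is proportional to the Ricci scalar of the wave. The trace of the field equation, Eq. (1) of Ref. [6], makes the Ricci scalar proportional to the coefficients contracted with the Einstein tensor. The Einstein tensor is itself of first order, so the correction is of second order.

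The spin-averaged squares of the two bilinears in Eq. (2) are $4p_1^2+Q^2$ and $Q^2$. Therefore

$$
|\mathcal M|^2=8\pi G_N\epsilon^2p^4\,w(z),\qquad w(z)=(1-z)+(1-z)^3, \tag{3}
$$

in agreement with Eq. (42) of Ref. [6]. The rate is

$$
\Gamma_q=\frac{1}{16\pi p^2}\int_0^p dl\,|\mathcal M|^2
=\frac{G_Np^2}{2}\int_0^p dl\,\epsilon(l)^2\,w(l/p). \tag{4}
$$

For constant $n$ this gives $\frac32G_N(n-1)^2p^3$, which is Eq. (3.6) of Ref. [12].

Inserting a factor $l$ in the integrand gives the radiated power,

$$
-\frac{dp}{dt}=\frac{2d^2-7d+9}{(2d-6)(2d-5)(2d-4)(2d-3)}\,G_N\sigma^2p^{2d-4}. \tag{5}
$$

The time to slow from infinite energy to $p$ is then $\mathcal F/(G_N\sigma^2p^{2d-5})$, with

$$
\mathcal F=\frac{4(d-2)(d-3)(2d-3)}{2d^2-7d+9}. \tag{6}
$$

References [6,7] print the 4 in the denominator. Correcting it would weaken their limits by a factor of 4. All comparisons below are nevertheless made with their limits as published.

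### 2.2. Nucleons

A simple estimate shows why the quark distribution matters. At $d=10$, Eq. (4) scales as $p^{15}$. A quark with momentum fraction $x=0.1$ has weight $10^{-15}$, whereas the actual moment $\langle x^{15}\rangle$ is about $10^{-5}$.

The relevant emissions have $Q$ far above the hadronic scale, so the parton model applies. For a lower bound we keep only the distribution $u_v$ of valence up quarks in a proton, which equals that of valence down quarks in a neutron. A nucleon of energy $E_N$ then has

$$
\Gamma_N\ge\frac{G_NE_N^2}{2}\int_0^{E_N}dl\,\epsilon(l)^2\,W\big(l/E_N,Q(l)\big),\qquad
W(\xi,Q)=\int_\xi^1dx\,x^2w(\xi/x)\,u_v(x,Q). \tag{7}
$$

The function $W$ decreases with $\xi$ because $w$ is decreasing. It also decreases with $Q$: leading-order valence evolution conserves quark number and only lowers $x$, while the weight $x^2w(\xi/x)$ increases with $x$.

We may thus evaluate $u_v$ at the largest virtuality $Q_*^2=\sigma E_N^{d-2}$, or at any higher scale. Substituting $l=xzE_N$ separates the integrals:

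$$
\Gamma_N\ge\frac{G_NQ_*^4}{2E_N}\,I_d\,M_{2d-5}(Q_*), \tag{8}
$$

where

$$
M_k(Q)=\int_0^1dx\,x^ku_v(x,Q),\qquad
I_d=\frac{1}{(2d-7)(2d-6)}\left[1+\frac{6}{(2d-5)(2d-4)}\right]. \tag{9}
$$

For the input we use the next-to-leading-order fit in Table 4 of Ref. [14]. At 1 GeV it has $\alpha_s=0.491$ and

$$
xu_v=0.25871\,x^{0.29065}(1-x)^{3.2432}\left(1+4.0603\sqrt x+30.687x\right). \tag{10}
$$

Each moment is a sum of three beta functions. Leading-order evolution gives

$$
M_k(Q)=M_k(1\ {\rm GeV})\left[\frac{\alpha_s(Q)}{0.491}\right]^{\gamma_k},\qquad
\gamma_k=\frac{8}{23}\left[2\sum_{i=1}^{k+1}\frac1i-\frac32-\frac1{(k+1)(k+2)}\right]. \tag{11}
$$

We use this five-flavor exponent throughout, which overstates the suppression below the bottom threshold. The moments are evaluated at the reference scale $Q_r=20$ TeV, where the coupling of the same fit is $\alpha_s=0.066$. Table 1 lists the results.

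Finally, we halve the rate. This allows about 20% each for the depletion of valence quarks in iron [15], for the uncertainty of the fit, and for higher orders. Section 4.3 gives the dependence on this allowance. For $Q_*\le Q_r$, our working bound is

$$
\Gamma_N\ge\frac{G_NQ_*^4}{4E_N}\,I_d\,M_{2d-5}(Q_r). \tag{12}
$$

Above $Q_r$, the moments obey $|d\ln M_k/d\ln Q^2|=23\alpha_s\gamma_k/12\pi<0.1$ for $k\le19$. This gives a scaling rule. If $Q_*^2$ is raised by a factor $t\ge1$ from a value below $Q_r^2$, the lower bound on $E_N\Gamma_N$ rises by at least $t^{1.9}$.

**Table 1.** Inputs to the rate and the constants $C_d$ of Eq. (13). The last column is rounded upward.

| $d$ | $I_d$ | $M_{2d-5}$(1 GeV) | $\gamma_{2d-5}$ | $M_{2d-5}(Q_r)$ | $C_d$ (GeV$^{3/2}$) |
|---|---|---|---|---|---|
| 8 | $1.162\times10^{-2}$ | $1.118\times10^{-3}$ | 1.635 | $4.20\times10^{-5}$ | 530 |
| 10 | $5.632\times10^{-3}$ | $3.773\times10^{-4}$ | 1.829 | $9.61\times10^{-6}$ | 1590 |
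| 12 | $3.320\times10^{-3}$ | $1.592\times10^{-4}$ | 1.980 | $2.99\times10^{-6}$ | 3710 |

## 3. Survival of Nuclei

We now turn the rate into a limit from one event of energy $E$ and direction $\hat p$. Following Refs. [6,7], the primary is a nucleus of mass number $A\le56$ that has traveled $L=10$ Mpc along $\hat p$. Then $G_NL=10.49$ GeV$^{-3}$. For now its parent at the source is also taken to be no heavier than iron. The initial energy is arbitrary.

A hard emission ejects the struck nucleon from the nucleus. Every nucleon still bound on arrival has therefore made the whole trip without one. We set $E_0=E/56$ and define $B_d(E)$ as the value of $\sigma$ for which Eq. (12) gives $56\,\Gamma_NL\ge20$ at $E_N=E_0$:

$$
B_d(E)=\frac{C_d}{E_0^{\,d-5/2}},\qquad
C_d=\left[\frac{10}{7G_NL\,I_d\,M_{2d-5}(Q_r)}\right]^{1/2}. \tag{13}
$$

The approximations of Sec. 2 hold at this value. For energies from 60 to 320 EeV, $Q_*^2=C_dE_0^{1/2}$ puts $Q_*$ between 4 and 17 TeV, below $Q_r$. Emissions with $Q<10$ GeV have $\xi<\xi_0=(10\ {\rm GeV}/Q_*)^{2/(d-2)}$. Since $W<2$, they contribute less than $2\xi_0^{2d-7}/(2d-7)$ to $I_dM_{2d-5}$, which is below 1% of its value. We will need only gravitons with $l\le2E_0$, for which $\epsilon<3\times10^{-8}$.

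Suppose that $\sigma(\hat p)\ge B_d(E)$ and that a nucleus arrives with energy at least $E$ and mass number $A=56-k$. Put $r=56/A$. The energy per nucleon does not increase in flight, so it was always at least $rE_0$. The right side of Eq. (7) increases with $E_N$, and it suffices to take $E_N=rE_0$.

For $r\le2$, the scaling rule with $t\ge r^{d-2}$ gives

$$
A\Gamma_NL\ge20\,r^{1.9(d-2)-2}\ge20\,r^9\qquad(d=8,10,12). \tag{14}
$$

For $r>2$, keep only $l\le2E_0$ in Eq. (7). This part grows at least as $E_N^2$, so $A\Gamma_NL\ge20\cdot2^9(r/2)$. Since $r\ge1+k/56$, both cases imply

$$
A\Gamma_NL\ge20\,(1+9k/56). \tag{15}
$$

A specified set of $A$ nucleons avoids emission with probability at most $e^{-A\Gamma_NL}$. There are at most $\binom{56}{k}$ such sets in the parent. Summing over them, the probability of arrival satisfies

$$
P\le\sum_{k}\binom{56}{k}e^{-20(1+9k/56)}
\le e^{-20}\left(1+e^{-45/14}\right)^{56}<2\times10^{-8}. \tag{16}
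$$

This covers every final mass number, whether the missing nucleons were lost to graviton emission or to photodisintegration.

Ejected nucleons cannot supply the event either. At $r=56$, a nucleon would undergo more than $10^5$ emissions over $L$, each removing an energy of order $E_0$. Because this loss grows at least as $E_N^2$, the nucleon falls below $E$ in a small fraction of $L$, whatever its initial energy.

We regard the attenuation (16) as excluded, since the sources would have to be $5\times10^7$ times brighter than the observed flux otherwise implies. Each event then requires

$$
\sigma(\hat p)<B_d(E). \tag{17}
$$

## 4. Constraints

In this section we apply Eq. (17) to the isotropic and anisotropic models of Refs. [6,7] and to their analogues at $d=12$. Energies and directions are taken at their published central values.

The isotropic limits come from the 320 EeV Fly's Eye event [16], for which $E_0=5.714\times10^9$ GeV. With $Y_{00}=1/\sqrt{4\pi}$ we obtain

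$$
\bar s^{(8)}_{00}>-4.1\times10^{-51}\ {\rm GeV}^{-4},\quad
\bar s^{(10)}_{00}<3.75\times10^{-70}\ {\rm GeV}^{-6},\quad
\bar s^{(12)}_{00}>-2.7\times10^{-89}\ {\rm GeV}^{-8}. \tag{18}
$$

### 4.1. Dimensions 10 and 8

We use the following published result. Let $\mathcal P$ be the set of values of the 80 coefficients $\bar s^{(10)}_{jm}$ with $1\le j\le8$ for which

$$
\sigma(\hat p_i)\le K E_i^{-15/2} \tag{19}
$$

holds for all 299 events of Ref. [6]. Here $\bar s^{(10)}_{00}=0$, and $K$ is the event-independent constant used in Ref. [7]. Table 3 of that work gives the extent of $\mathcal P$ along each coordinate, found by linear programming. Every entry has magnitude between $8\times10^{-62}$ and $2\times10^{-61}$ GeV$^{-6}$.

Equation (17) at $d=10$ has the same energy dependence as Eq. (19). It therefore multiplies every right side by one common factor $\kappa$. The left sides are linear in the coefficients, so the new allowed region is exactly $\kappa\mathcal P$, and no new optimization is needed.

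The factor $\kappa$ is the ratio of the new and old isotropic limits. The formulas of Ref. [7] give $3.0\times10^{-66}$ GeV$^{-6}$ for the old limit, which would mean $\kappa\simeq1/8000$. Its table prints $2\times10^{-66}$ GeV$^{-6}$. We take the least favorable reading, $1.5\times10^{-66}$ GeV$^{-6}$, and find

$$
\kappa\le1/4000. \tag{20}
$$

Table 2 results from raising the magnitude of each published anisotropic entry to $1.5$ or $2.5\times10^{-61}$ GeV$^{-6}$, to cover its rounding, and dividing by 4000.

**Table 2.** Constraints on $\bar s^{(10)}_{jm}$ in GeV$^{-6}$. The first row is the isotropic model. The other 80 limits hold simultaneously.

| Coefficients | Lower bound | Upper bound |
|---|---|---|
| $\bar s_{00}$ | | $3.8\times10^{-70}$ |
| $\bar s_{30}$, $\bar s_{60}$, $\bar s_{70}$, $\bar s_{80}$ | $-6.3\times10^{-65}$ | $6.3\times10^{-65}$ |
| $\bar s_{10}$, $\bar s_{50}$, Re $\bar s_{53}$, Re $\bar s_{62}$, Re $\bar s_{84}$, Re $\bar s_{86}$ | $-3.8\times10^{-65}$ | $6.3\times10^{-65}$ |
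| $\bar s_{20}$, $\bar s_{40}$, Re $\bar s_{41}$, Im $\bar s_{77}$ | $-6.3\times10^{-65}$ | $3.8\times10^{-65}$ |
| the other 66 real components | $-3.8\times10^{-65}$ | $3.8\times10^{-65}$ |

The anisotropic limits also hold for any $\bar s^{(10)}_{00}\ge0$, because a positive constant in $\sigma$ only tightens the inequalities on the remainder. That remainder must be nonnegative at some event, since otherwise all its positive multiples would lie in the bounded set $\mathcal P$. All 81 coefficients are thus bounded together whenever $\bar s^{(10)}_{00}\ge0$, with

$$
\bar s^{(10)}_{00}<\sqrt{4\pi}\,B_{10}(60\ {\rm EeV})<1.1\times10^{-64}\ {\rm GeV}^{-6}. \tag{21}
$$

The same rescaling applies at $d=8$, where the published isotropic limit is $-7\times10^{-49}$ GeV$^{-4}$ [6]. Reading its magnitude as $6.5\times10^{-49}$ GeV$^{-4}$ and comparing with Eq. (18), all 49 limits tighten by a factor of at least 150.

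### 4.2. Dimension 12

Consider first the model containing the 80 coefficients with $1\le j\le8$. Every one of the 299 events has $E_i\ge60$ EeV, so

$$
\frac{B_{12}(E_i)}{B_{10}(E_i)}\le\frac{3710}{1590}\left(\frac{56}{60\ {\rm EeV}}\right)^2<2.04\times10^{-18}\ {\rm GeV}^{-2}. \tag{22}
$$

Apart from the overall sign in Eq. (1), the allowed region lies inside this multiple of $\kappa\mathcal P$. Hence, simultaneously,

$$
\big|{\rm Re}\,\bar s^{(12)}_{jm}\big|,\ \big|{\rm Im}\,\bar s^{(12)}_{jm}\big|<1.3\times10^{-82}\ {\rm GeV}^{-8},\qquad1\le j\le8. \tag{23}
$$

The remaining 40 real coefficients have $j=9$ or $10$. We bound them one $(j,m)$ at a time, leaving the real and imaginary parts both free. For this we use the 14 events above 100 EeV in Table 3.

**Table 3.** Events used for $j=9,10$, with energy in EeV and right ascension $\alpha$ and declination $\delta$ in degrees. Events 1–8 are from Ref. [17], event 9 is from Ref. [18], and events 10–14 are from Ref. [19].

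| No. | $E$ | $\alpha$ | $\delta$ | No. | $E$ | $\alpha$ | $\delta$ |
|---|---|---|---|---|---|---|---|
| 1 | 165 | 192.9 | −21.2 | 8 | 110 | 300.0 | −22.6 |
| 2 | 155 | 107.2 | −47.6 | 9 | 244 | 255.9 | 16.1 |
| 3 | 147 | 125.0 | −0.6 | 10 | 162.2 | 205.08 | 20.05 |
| 4 | 127 | 45.8 | −1.7 | 11 | 154.3 | 239.85 | −0.41 |
| 5 | 124 | 352.5 | −20.8 | 12 | 139.0 | 152.27 | 11.10 |
| 6 | 122 | 231.4 | −34.0 | 13 | 135.5 | 288.30 | 0.34 |
| 7 | 115 | 151.5 | −12.6 | 14 | 106.8 | 37.59 | 13.89 |

For $m>0$, reality of Eq. (1) gives $\sigma=-2\,{\rm Re}\,(\bar s^{(12)}_{jm}Y_{jm})$. Table 4 lists, for each such harmonic, three events at which its values surround the origin of the complex plane. Every modulus is at least 0.16, and every gap between cyclically adjacent phases is below $155^\circ$.

Any prescribed phase is therefore within $77.5^\circ$ of one of the three. Whatever the phase of the coefficient, some event then has

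$$
\sigma\ge2(0.16)\cos77.5^\circ\,\big|\bar s^{(12)}_{jm}\big|\ge0.069\,\big|\bar s^{(12)}_{jm}\big|. \tag{24}
$$

For $m=0$, two events with opposite signs give the same inequality. An overall sign of $Y_{jm}$ does not affect the argument, so it is immaterial whether directions of origin or of travel are used. With $B_{12}(100\ {\rm EeV})=4.76\times10^{-85}$ GeV$^{-8}$, we obtain

$$
\big|\bar s^{(12)}_{jm}\big|<7\times10^{-84}\ {\rm GeV}^{-8},\qquad j=9,10. \tag{25}
$$

**Table 4.** Values of $Y_{jm}(90^\circ-\delta,\alpha)$, without the Condon–Shortley sign. Each entry gives the event number, followed by the modulus and the phase in degrees.

| $m$ | $j=9$ | $j=10$ |
|---|---|---|
| 0 | 12 (0.31, 0); 2 (0.39, 180) | 9 (0.32, 0); 11 (0.32, 180) |
| 1 | 1 (0.31, 13); 3 (0.32, 125); 11 (0.32, 240) | 14 (0.18, 38); 12 (0.29, 152); 8 (0.28, 300) |
| 2 | 12 (0.32, 125); 2 (0.39, 214); 9 (0.17, 332) | 4 (0.31, 92); 13 (0.32, 217); 9 (0.32, 332) |
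| 3 | 9 (0.27, 48); 11 (0.33, 180); 4 (0.31, 317) | 1 (0.18, 39); 5 (0.16, 158); 12 (0.30, 277) |
| 4 | 7 (0.32, 66); 6 (0.35, 206); 9 (0.23, 304) | 4 (0.32, 3); 10 (0.33, 100); 13 (0.33, 253) |
| 5 | 13 (0.34, 2); 11 (0.34, 119); 4 (0.33, 229) | 6 (0.30, 77); 7 (0.31, 218); 2 (0.40, 356) |
| 6 | 12 (0.36, 14); 6 (0.37, 128); 9 (0.33, 275) | 3 (0.35, 30); 5 (0.37, 135); 4 (0.34, 275) |
| 7 | 13 (0.39, 38); 4 (0.38, 141); 1 (0.29, 270) | 14 (0.36, 83); 2 (0.33, 210); 7 (0.37, 341) |
| 8 | 8 (0.46, 60); 10 (0.47, 201); 1 (0.46, 283) | 3 (0.39, 100); 4 (0.39, 186); 13 (0.39, 326) |
| 9 | 3 (0.53, 45); 9 (0.37, 143); 12 (0.45, 290) | 10 (0.47, 46); 9 (0.47, 143); 12 (0.39, 290) |
| 10 | | 13 (0.54, 3); 4 (0.54, 98); 11 (0.54, 239) |

Equations (18), (23), and (25) together cover all 121 coefficients. They do not amount to a simultaneous bound on all 120 anisotropic ones.

### 4.3. Dependence on the assumptions

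The moments in Table 1 weight the input distribution near $x\simeq0.8$ and above, where the fit is partly an extrapolation. The factor of one half in Eq. (12) is an estimated allowance for this and the other corrections. The limits depend on it only weakly. By the scaling rule, a further tenfold reduction of the rate would loosen them by $10^{1/1.9}<3.4$.

Parents heavier than iron can also be admitted. A uranium nucleus has fewer than $e^{130}$ subsets of at most 56 nucleons. Replacing the optical depth 20 by 150 then keeps the arrival probability below $e^{-20}$. This loosens the limits by $7.5^{1/1.9}<3$.

The straight path assumed here and in Refs. [6,7] is a more serious idealization for the anisotropic coefficients, because the Galactic magnetic field strongly deflects iron. The new rate is large enough to dispense with it. A 60 EeV iron nucleus in a 6 μG field has a gyroradius of 0.4 kpc. It turns by less than $1.5^\circ$ over its last 10 pc, an angle comparable to the detector resolution.

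Using only this segment reduces $L$ by $10^6$ and loosens the limits by $10^{6/1.9}<1500$. By Eq. (20), the $d=10$ limits from the last 10 pc are still more than twice as tight as the published ones from 10 Mpc. The isotropic limits are unaffected by deflection.

Two restrictions remain. Equation (1) must hold up to graviton momenta of about $10^{10}$ GeV, a factor of 20 above those used in Ref. [7]. Also, as in that work, an isotropic coefficient that makes gravity faster than light is not constrained.

## 5. Summary

Gravitational Čerenkov radiation from operators of high dimension is dominated by the hardest quarks in a cosmic ray, and it breaks up the primary nucleus. Section 2 reduces the rate to a moment of the valence-quark distribution, and Sec. 3 bounds the survival probability for any final mass number up to iron.

In Sec. 4, the 81 limits at $d=10$ are tightened by a factor of at least 4000. The isotropic limit becomes $3.8\times10^{-70}$ GeV$^{-6}$, and the anisotropic limits are $6.3\times10^{-65}$ GeV$^{-6}$ or better. The limits at $d=8$ tighten by at least 150, and each of the 121 coefficients at $d=12$ receives a limit. Applying Eq. (17) to larger full-sky event lists is the natural route to a simultaneous bound on all the anisotropic coefficients at $d=12$.
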